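\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\def\N{\mathbb N}
\def\F{\mathbb F}
\def\nn{{\mathbb N_{0}}}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fc{{\mathfrak{c}}}
\def\fd{{\mathfrak{d}}}
\def\fm{{\mathfrak{m}}}
\def\fp{{\mathfrak{p}}}
\def\cI{{\mathcal{I}}}
\def\cG{{\mathcal{G}}}
\def\lra{\longrightarrow}

\begin{document}

\title[Frobenius orbits and test ideals]{Annihilators of Frobenius
orbits and Sharp's theorem on test ideals}
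\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring of prime
characteristic, and let $E$ be the injective envelope of its residue
field. R. Y. Sharp proved that, if $E$ carries an injective
Frobenius action, then $R$ is $F$-pure and has a tight closure test
element, and its test ideal is one of the finitely many
`$E$-special' ideals. He deduced this from an embedding theorem and
from his theory of graded annihilators.

This paper gives a short proof of the whole theorem, using only
standard facts about $E$. The finiteness of the set of special
ideals comes from one descending chain of submodules of $E$. The
statements about test elements then follow from a formula for the
annihilator of the Frobenius orbit of one element. The embedding is
no longer needed for them, and is obtained separately by an explicit
construction.
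\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}
\label{intro}

The aim of this paper is to simplify the proof of a theorem of
R. Y. Sharp \cite[Theorem 3.5]{gatcti} on the existence of test
elements.

Throughout, $(R,\fm)$ is a commutative Noetherian local ring of
prime characteristic $p$, and $R^{\circ}$ is the set of elements of
$R$ that lie in no minimal prime. We put $\height R = \infty$, so
that, by prime avoidance, an ideal has positive height exactly when
it meets $R^{\circ}$. The sets of positive and of non-negative
integers are $\N$ and $\nn$. The {\em Frobenius skew polynomial
ring\/} is the graded ring $R[x,f] = \bigoplus_{n\in\nn}Rx^n$ in
which $xr = r^px$ for $r \in R$. A left $R[x,f]$-module is {\em
$x$-torsion-free\/} if $x$ acts injectively on it.

Each $R$-module $M$ gives a graded left $R[x,f]$-module
$R[x,f]\otimes_RM$, with components $Rx^n\otimes_RM$. The ring $R$
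is {\em $F$-pure\/} if the map $m \mapsto x\otimes m$ is injective
on every $M$. The {\em tight closure\/} $0^*_M$, introduced by
M. Hochster and C. Huneke \cite[\S 8]{HH}, consists of those
$m \in M$ for which some $c \in R^{\circ}$ satisfies
$cx^n\otimes m = 0$ for all $n \gg 0$. We call $c \in R^{\circ}$ a
{\em test element (for modules)\/} if $cx^n\otimes m = 0$ whenever
$M$ is finitely generated, $m \in 0^*_M$ and $n \in \nn$. The {\em
test ideal\/} is $\tau(R) = \bigcap_M(0:_R0^*_M)$, where $M$ runs
through the finitely generated $R$-modules.

For an $x$-torsion-free left $R[x,f]$-module $H$, let $\cI(H)$ be
the set of ideals $(0:_RN)$, where $N$ is an $R[x,f]$-submodule of
$H$. These ideals are called {\em $H$-special}. Suppose that
$E = E_R(R/\fm)$ has an $x$-torsion-free left $R[x,f]$-module
structure. Sharp's theorem says, among other things, that $R$ is
then $F$-pure, that it has a test element, and that $\tau(R)$ is a
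member of $\cI(E)$ of positive height. Neither excellence nor
$F$-finiteness is assumed. The full statement is Theorem \ref{main}
below.

Sharp's proof has two substantial ingredients. The first is that
$\cI(H)$ is finite when $H$ is Artinian over $R$. He proved this in
\cite[\S 3]{ga}, by studying special annihilator submodules and the
way in which special ideals change on passage to quotients by them.
F. Enescu and M. Hochster \cite[Theorem 3.6]{EH} obtained it
independently from a theorem, over excellent local rings, on
families of submodules closed under sum, intersection and primary
decomposition. K. Schwede and K. Tucker \cite{ST} later gave sharp
numerical bounds for such families of ideals, by an induction over
complete regular local rings.

The second ingredient is an embedding of $R[x,f]\otimes_RM$ in a
graded product of modules made from $E$. Each factor is a shifted
graded version of $E$, extended downwards one degree at a time by
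generators and relations, and the special ideals must be followed
through each operation \cite[\S 2]{gatcti}. Sharp's later versions
of the theorem, in \cite[\S 4]{Fpure}, \cite[Theorem 3.2]{big} and
\cite[\S 2]{Stc}, go beyond finitely generated $M$, but still use
these extensions and products.

Here both ingredients are replaced by arguments about the ideal
\[
\fa(h) = \{r \in R : rx^nh = 0 \text{ for all } n \in \nn\}
\]
attached to a single element $h$. In \S\ref{fin} we show that, if
$\cI(H)$ were infinite, there would be infinitely many incomparable
primes of the form $\fa(h_i)$, and then the chain of submodules
$\sum_{i\geq k}R[x,f]h_i$ could not stabilize. This argument needs
no quotients of $H$, no completion, and no closure of $\cI(H)$ under
sums. In \S\ref{inj} we write $\fa(g)$, for homogeneous
$g \in R[x,f]\otimes_RM$, as an intersection of ideals $\fa(e)$ with
$e \in E$. All the assertions about $F$-purity and test ideals
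follow from these two facts.

The embedding is also a part of Sharp's statement, and there $E$ may
have $x$-torsion. Section \ref{new} serves only to recover that
part. It uses one explicit module $E^{(n)}$ for each $n$,
independent of $M$. At the end we deduce Sharp's analogue
\cite[Corollary 3.8]{gatcti} of the chain of test ideals found by
J. Cowden Vassilev \cite{CV}.

The theorems proved here are thus all known, and the proofs keep
several earlier ideas. Playing incomparable special primes against
the Artinian condition is Sharp's idea \cite[\S 3]{ga}, and
restricting to primes of one height is a familiar device (compare
\cite[Theorem 5.8]{Sch}). The proof of Lemma \ref{basic}(ii) is that
of \cite[\S 3]{EH}. Separating elements by homomorphisms into $E$
also underlies Sharp's embeddings. The closest precedent for
Proposition \ref{transfer} is \cite[Lemma 3.1]{big}, as used in
\cite[\S 2]{Stc} to compare $0^*_M$ with $0^*_E$.

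\section{\sc Special ideals and annihilators of orbits}
\label{fin}

\begin{ntn}
\label{nt} Let $H$ be a left $R[x,f]$-module. The elements killed by
a power of $x$ form a submodule $\Gamma_x(H)$, and $H/\Gamma_x(H)$
is $x$-torsion-free. The {\em graded annihilator\/} of an
$R[x,f]$-submodule $N$ of $H$ is
$\bigoplus_{n\in\nn}\{r \in R : rx^nN = 0\}x^n$, and $\cG(H)$ is the
set of all these graded annihilators.

Now let $H$ be $x$-torsion-free, and let $r \in R$ and $h \in H$.
Since $x^n(rh) = r^{p^n}x^nh$, the equation $rx^nh = 0$ implies that
$rh = 0$. This has two consequences. First, the graded annihilator
of $N$ is $(0:_RN)R[x,f]$, so that
$\cG(H) = \{\fc R[x,f] : \fc \in \cI(H)\}$; in particular, our
$\cI(H)$ is the set so denoted in \cite{gatcti}. Second, the ideal
$\fa(h) = (0:_RR[x,f]h)$ satisfies
\begin{equation}\label{tail}
\fa(h) = \{r \in R : rx^nh = 0 \text{ for all } n \gg 0\}.
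\end{equation}
An empty intersection of ideals is understood to be $R$.
\end{ntn}

\begin{lem}[{compare \cite[\S\S 1, 3]{ga} and \cite[\S 3]{EH}}]
\label{basic} Let $H$ be an $x$-torsion-free left $R[x,f]$-module.
\begin{enumerate}
\item[(i)] The $H$-special ideals are exactly the ideals
$\bigcap_{h\in S}\fa(h)$ with $S \subseteq H$; thus $\cI(H)$ is
closed under arbitrary intersections. If $H$ is graded, sets $S$ of
homogeneous elements suffice.
\item[(ii)] Every $H$-special ideal is an intersection of
$H$-special primes.
\end{enumerate}
\end{lem}

\begin{proof} (i) The ideal $\bigcap_{h\in S}\fa(h)$ is the
annihilator in $R$ of the $R[x,f]$-submodule generated by $S$. If
$H$ is graded and $h$ has homogeneous components $h_j$, then
$\fa(h) = \bigcap_j\fa(h_j)$.

(ii) Let $\fc = (0:_RN)$, where $N$ is an $R[x,f]$-submodule of $H$.
If $r^p \in \fc$, then $x(rN) = r^pxN = 0$, and so $r \in \fc$.
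Hence $\fc$ is radical, and is the intersection of its minimal
primes. Each of these has the form $(\fc:s) = (0:_RsN)$ for some
$s \in R$, and $sN$ is an $R[x,f]$-submodule because
$xsN = s^pxN \subseteq sN$.
\end{proof}

\begin{thm}[{Sharp \cite[Corollary 3.11]{ga}; Enescu--Hochster
\cite[Theorem 3.6]{EH}}]
\label{finite} Let $H$ be an $x$-torsion-free left $R[x,f]$-module
that is Artinian over $R$. Then $\cI(H)$ is finite, and has a
smallest member of positive height.
\end{thm}

\begin{proof} Suppose that $\cI(H)$ is infinite. By Lemma
\ref{basic}(ii), there are infinitely many special primes. As
$\dim R$ is finite, there is a greatest $t$ for which infinitely
many of them have height $t$. Choose distinct special primes
$\fp_1, \fp_2, \ldots$ of height $t$.

By the choice of $t$, only finitely many special primes contain a
given $\fp_i$. By Lemma \ref{basic}(ii), only finitely many special
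ideals contain it. Lemma \ref{basic}(i) therefore expresses $\fp_i$
as an intersection of finitely many ideals $\fa(h)$. Being prime, it
is one of them, say $\fp_i = \fa(h_i)$.

The descending chain $\big(\sum_{i\geq k}R[x,f]h_i\big)_{k\in\N}$
stabilizes, and so, for some $k < l$,
\[
R[x,f]h_k \subseteq R[x,f]h_{k+1} + \cdots + R[x,f]h_l.
\]
Taking annihilators gives
$\fp_k \supseteq \fp_{k+1}\cap\cdots\cap\fp_l$. Thus
$\fp_k \supseteq \fp_i$ for some $i > k$, which is impossible for
distinct primes of the same height.

Hence $\cI(H)$ is finite. The intersection of those of its members
that meet $R^{\circ}$ is special, and it meets $R^{\circ}$ because
$R^{\circ}$ is multiplicatively closed. It is the smallest member of
positive height.
\end{proof}

\section{\sc Delaying the action of $x$}
\label{new}

In this section, $H$ is any left $R[x,f]$-module and $n \in \nn$.

\begin{defi}
\label{delay} For each $j \in \nn$, take a copy
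$\{[h]_j : h \in H\}$ of the additive group of $H$, and let
$H^{(n)}$ be the direct sum of these copies. For $r \in R$, put
\begin{align*}
r[h]_j &= [r^{p^{n-j}}h]_j, & x[h]_j &= [h]_{j+1} &&\text{if } j < n,\\
r[h]_j &= [rh]_j, & x[h]_j &= [xh]_{j+1} &&\text{if } j \geq n.
\end{align*}
The elements $x(r[h]_j)$ and $r^p(x[h]_j)$ both equal
$[r^{p^{n-j}}h]_{j+1}$ if $j < n$, and both equal $[r^pxh]_{j+1}$ if
$j \geq n$. So $H^{(n)}$ is an $\nn$-graded left $R[x,f]$-module.
Its $n$th component is the $R$-module $H$.
\end{defi}

\begin{lem}
\label{same} If $H$ is $x$-torsion-free, then so is $H^{(n)}$. In
all cases,
\[
\cG\big(H^{(n)}/\Gamma_x(H^{(n)})\big) = \cG\big(H/\Gamma_x(H)\big).
\]
\end{lem}

\begin{proof} Let $j \in \nn$ and $d = \max\{n-j,0\}$. For $r \in R$
and $h \in H$,
\begin{equation}\label{shift}
rx^k[h]_j = [rx^{k-d}h]_{j+k} \quad \text{for all } k \geq n.
\end{equation}
Hence the graded submodule $\Gamma_x(H^{(n)})$ contains $[h]_j$ if
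and only if $h \in \Gamma_x(H)$. This proves the first claim, and
shows that $H^{(n)}/\Gamma_x(H^{(n)}) \cong (H/\Gamma_x(H))^{(n)}$.
For the second claim we may therefore assume that $H$ is
$x$-torsion-free. Then \eqref{tail} and \eqref{shift} give
$\fa([h]_j) = \fa(h)$. So $\cI(H^{(n)}) = \cI(H)$ by Lemma
\ref{basic}(i), and hence $\cG(H^{(n)}) = \cG(H)$.
\end{proof}

\begin{lem}
\label{extend} Let $M$ be an $R$-module. Every $R$-homomorphism
$\phi : Rx^n\otimes_RM \lra H$ is the $n$th component of a
homogeneous $R[x,f]$-homomorphism
$\lambda : R[x,f]\otimes_RM \lra H^{(n)}$.
\end{lem}

\begin{proof} The map $m \mapsto [\phi(x^n\otimes m)]_0$ is
$R$-linear, because $x^n\otimes rm = r^{p^n}x^n\otimes m$. It
induces a homogeneous $R[x,f]$-homomorphism $\lambda$, and
\[
\lambda(rx^n\otimes m) = rx^n[\phi(x^n\otimes m)]_0 =
[\phi(rx^n\otimes m)]_n. \qedhere
\]
\end{proof}

\section{\sc Homomorphisms into the injective envelope of the simple
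module}
\label{inj}

\begin{rmk}
\label{facts} We use the following standard properties of
$E = E_R(R/\fm)$; see \cite[\S 18]{Mat}. The module $E$ is Artinian.
For each non-zero element $g$ of an $R$-module $L$, there is an
$R$-homomorphism $\phi : L \lra E$ with $\phi(g) \neq 0$; in
particular, $(0:_RE) = 0$. Every $R$-module of finite length embeds
in a finite direct sum of copies of $E$.

For an $R$-module $M$, write $G = R[x,f]\otimes_RM$ and
$G_n = Rx^n\otimes_RM$. If $M$ is finitely generated over $R$, then
so is each $G_n$. Since $Rx^j\otimes_RRx^n \cong Rx^{n+j}$, there
are $R$-isomorphisms
\begin{equation}\label{assoc}
Rx^j\otimes_RG_n \stackrel{\cong}{\lra} G_{n+j}, \qquad
rx^j\otimes g \longmapsto rx^jg.
\end{equation}
\end{rmk}

\begin{prop}
\label{transfer} Suppose that the $R$-module structure on
$E = E_R(R/\fm)$ extends to an $x$-torsion-free left $R[x,f]$-module
structure. Then, for every $R$-module $M$, the module
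$G = R[x,f]\otimes_RM$ is $x$-torsion-free and
$\cI(G) \subseteq \cI(E)$.
\end{prop}

\begin{proof} Let $\phi \in \Hom_R(G_n,E)$. The rule
$rx^j\otimes g \mapsto rx^j\phi(g)$ defines a homomorphism
$Rx^j\otimes_RG_n \lra E$. So, by \eqref{assoc}, for $g \in G_n$,
$r \in R$ and $j \in \nn$,
\begin{equation}\label{relation}
rx^jg = 0 \quad \Longrightarrow \quad rx^j\phi(g) = 0.
\end{equation}
In particular, if $xg = 0$, then $\phi(g) = 0$ for every $\phi$, and
so $g = 0$. Thus the graded module $G$ is $x$-torsion-free.

We claim that, for $g \in G_n$,
\[
\fa(g) = \bigcap_{j\in\nn}\ \bigcap_{\phi\in\Hom_R(G_{n+j},E)}
\fa\big(\phi(x^jg)\big).
\]
Indeed, $\fa(g) \subseteq \fa(x^jg) \subseteq \fa(\phi(x^jg))$, by
\eqref{relation} applied to $x^jg$. Conversely, if $r$ lies in the
right-hand side, then $\phi(rx^jg) = 0$ for all $j$ and $\phi$, so
that $rx^jg = 0$ for all $j$. This proves the claim, and Lemma
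\ref{basic}(i) now gives $\cI(G) \subseteq \cI(E)$.
\end{proof}

In the next statement, $\prod'$ is the product in the category of
graded modules: its $j$th component is the product of the $j$th
components of the factors.

\begin{thm}[{Sharp \cite[Theorem 3.5]{gatcti}}]
\label{main} Let $E$ be a left $R[x,f]$-module whose underlying
$R$-module is isomorphic to $E_R(R/\fm)$, and let $M$ be a finitely
generated $R$-module. Then there are countable sets
$Y_n~(n \in \nn)$ and a homogeneous $R[x,f]$-monomorphism
\[
\nu : R[x,f]\otimes_RM \lra
\sideset{}{'}\prod_{n\in\nn,\ i\in Y_n}E_{ni},
\]
where each $E_{ni}$ is an $\nn$-graded left $R[x,f]$-module that
satisfies $\cG(E_{ni}/\Gamma_x(E_{ni})) = \cG(E/\Gamma_x(E))$ and is
$x$-torsion-free if $E$ is. In fact, one can take
$E_{ni} = E^{(n)}$.

When $E$ is $x$-torsion-free, the following also hold:
\begin{enumerate}
\item[(i)] $R$ is reduced, and has a test element for modules;
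\item[(ii)] $R[x,f]\otimes_RM$ is $x$-torsion-free, and all its
special ideals are $E$-special;
\item[(iii)] $R$ is $F$-pure;
\item[(iv)] $\cI(E)$ has a smallest member $\fb$ of positive height,
and $\fb \subseteq \tau(R)$;
\item[(v)] $\tau(R)$ is $E$-special.
\end{enumerate}
\end{thm}

\begin{proof} Suppose first that $E$ is $x$-torsion-free.
Proposition \ref{transfer} gives (ii) and (iii). The ideal
$0 = (0:_RE)$ is special, so $R$ is reduced by Lemma
\ref{basic}(ii). The ideal $\fb$ exists by Theorem \ref{finite}.

Let $L$ be an $R$-module and let $m \in 0^*_L$. Consider
$1\otimes m \in R[x,f]\otimes_RL$. The ideal $\fa(1\otimes m)$ is
$E$-special by Proposition \ref{transfer}, and it meets $R^{\circ}$
by \eqref{tail}. Therefore
\begin{equation}\label{test}
\fb \subseteq \fa(1\otimes m).
\end{equation}
So every member of the non-empty set $\fb\cap R^{\circ}$ is a test
element, and $\fb \subseteq \tau(R)$. This proves (i) and (iv).

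If $L$ is finitely generated and $m \in 0^*_L$, then \eqref{assoc}
shows that $x^n\otimes m$ lies in the tight closure of $0$ in the
finitely generated module $Rx^n\otimes_RL$. Hence $\tau(R)$ kills
$x^n\otimes m$ for every $n$, and so
$\tau(R) \subseteq \fa(1\otimes m) \subseteq (0:_Rm)$. Intersecting
over all such $L$ and $m$ gives
\[
\tau(R) = \bigcap_{L,\,m}\fa(1\otimes m).
\]
This is an intersection of $E$-special ideals, and (v) follows.

It remains to construct $\nu$; now $E$ may have $x$-torsion. Let
$G_n = Rx^n\otimes_RM$. Each $G_n/\fm^kG_n$ has finite length, and
so embeds in a finite direct sum of copies of $E$. Also
$\bigcap_k\fm^kG_n = 0$, by Krull's Intersection Theorem. Hence
there is a countable family $(\phi_{ni})_{i\in Y_n}$ of
$R$-homomorphisms $G_n \lra E$ whose kernels have zero intersection.
By Lemma \ref{extend}, $\phi_{ni}$ is the $n$th component of a
homogeneous $R[x,f]$-homomorphism
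$\lambda_{ni} : R[x,f]\otimes_RM \lra E^{(n)}$. The map
$\nu = (\lambda_{ni})_{n,i}$ is injective in each degree $n$, by the
choice of the $\phi_{ni}$. The modules $E_{ni} = E^{(n)}$ have the
required properties by Lemma \ref{same}.
\end{proof}

\begin{rmk}
\label{bigrmk} The inclusion \eqref{test} holds for arbitrary $L$,
so the members of $\fb\cap R^{\circ}$ are even {\em big\/} test
elements: they work for all modules.

Sharp showed in \cite[Theorem 3.2]{Fpure} that, conversely, $E$ has
an $x$-torsion-free structure whenever $R$ is $F$-pure. This too
follows from Remark \ref{facts}. Let $u$ generate the socle of $E$.
By $F$-purity, $x\otimes u \neq 0$, so some $R$-homomorphism
$\phi : Rx\otimes_RE \lra E$ has $\phi(x\otimes u) \neq 0$. Define
$xe = \phi(x\otimes e)$ for $e \in E$. The kernel of this action of
$x$ is an $R$-submodule of $E$ that does not contain $u$, and so is
zero. One thus recovers Sharp's result that every $F$-pure local
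ring has a big test element (see \cite{Fpure} and \cite[\S 2]{Stc}).
\end{rmk}

\begin{cor}[{Sharp \cite[Corollary 3.8]{gatcti}}]
\label{chain} In the situation of Theorem\/ {\rm \ref{main}},
suppose that $R$ is complete and that $E$ is $x$-torsion-free. Let
$\fc$ be a proper $E$-special ideal. Then
\begin{enumerate}
\item[(i)] $\ann_E(\fc)$ is an injective envelope of the simple
$R/\fc$-module, and is an $x$-torsion-free left
$(R/\fc)[x,f]$-module whose special ideals are the $\fd/\fc$ with
$\fc \subseteq \fd \in \cI(E)$;
\item[(ii)] $R/\fc$ is reduced and $F$-pure, and has a test element
for modules;
\item[(iii)] $\tau(R/\fc)$ has positive height, and equals $\fd/\fc$
for some $\fd \in \cI(E)$.
\end{enumerate}
Consequently, $\cI(E)$ contains a chain
$0 = \tau_0 \subsetneq \tau_1 \subsetneq \cdots \subsetneq \tau_t = R$
such that, for each $i < t$, the ring $R/\tau_i$ has the properties
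in\/ {\rm (ii)} and $\tau(R/\tau_i) = \tau_{i+1}/\tau_i$.
\end{cor}

\begin{proof} Write $\fc = (0:_RN)$ for an $R[x,f]$-submodule $N$ of
$E$. As $R$ is complete, Matlis duality \cite[Theorem 18.6]{Mat}
gives $N = \ann_E((0:_RN)) = \ann_E(\fc)$. This module is isomorphic
to $\Hom_R(R/\fc,E)$, so it is injective over $R/\fc$, and it is an
essential extension of the socle of $E$. It is an $x$-torsion-free
module over $R[x,f]/\fc R[x,f] = (R/\fc)[x,f]$, and its submodules
are exactly the $R[x,f]$-submodules of $E$ killed by $\fc$. This
proves (i).

Parts (ii) and (iii) follow from Theorem \ref{main}, applied to
$R/\fc$ and $N$. For the chain, start with
$\tau_0 = (0:_RE) = 0$ and apply (iii) repeatedly. Each step gives a
strictly larger member of the finite set $\cI(E)$, so the process
reaches $R$.
\end{proof}

Finally, the inclusion in Theorem \ref{main}(iv) can be strict.

\begin{ex}
Let $R = \F_p[[T]]$ and $E = R[T^{-1}]/R$. Each of the rules
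\[
x(z + R) = z^p + R \qquad \text{and} \qquad
x(z + R) = T^{p-1}z^p + R
\]
makes $E$ an $x$-torsion-free left $R[x,f]$-module. The radical
ideal $\fb$ is either $\fm$ or $R$, and it is $\fm$ exactly when the
socle of $E$, generated by $T^{-1} + R$, is stable under $x$. The
first rule does not preserve the socle; so $\fb = R$, and hence
$\tau(R) = R$. The second rule fixes $T^{-1} + R$, and so for it
$\fb = \fm \neq \tau(R)$.
\end{ex}

\end{document}
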